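# Almost non-obtuse $d$-polytopes can spread in exactly $\lfloor (d-1)/2\rfloor$ directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Yu proved that, for every $\delta>0$, there are infinitely many combinatorial types of convex polytopes with dihedral angles less than $\pi/2+\delta$. We determine in how many independent directions such polytopes can be combinatorially large. If $d\ge 2m+1$, then for every $\delta>0$ there are simple $d$-polytopes with dihedral angles less than $\pi/2+\delta$ and arbitrarily large $m$-spread in the sense of Gromov. If $d\le 2m$, then the angle bound $\pi/2+2/d^2$ forces the $m$-spread to be bounded. The second statement follows from an obstruction in terms of spherical codes, valid for every angle bound.

## 1. Introduction

Polytopes are compact, convex and full-dimensional in $\mathbb R^d$, with $d\ge3$. The *exterior angle* at a ridge is $\pi$ minus the dihedral angle. It equals the angle between the two outer normals.

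The distance between two facets is measured in the graph that joins facets when they intersect. Following Gromov [2, §1], the **$m$-spread** $\square^m(P)$ is the largest $N$ for which there is a continuous map $\Phi:P\to I^m=[-1,1]^m$ such that:

1. each set $A_i^\pm=\Phi_i^{-1}(\pm1)$ is a union of facets;
2. every facet in $A_i^+$ is at distance at least $N$ from every facet in $A_i^-$;
3. $\Phi_*:H_m(P,A)\to H_m(I^m,\partial I^m)$ is nonzero, where $A=\bigcup_i(A_i^+\cup A_i^-)$.

If there is no such map, the spread is $0$. Large $1$-spread means that the facet graph has large diameter. Large $m$-spread means that it is large in $m$ independent directions.

Gromov joins two facets only when they share a ridge. The two conventions agree for simple polytopes, and all our examples are simple.

### Previous results

- Coxeter [1] showed that a polytope with dihedral angles at most $\pi/2$ is a product of simplices.
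- Adiprasito observed that a small positive lower bound on exterior angles allows infinitely many combinatorial types; see [2, §1.1]. In the same section, Gromov describes "skyscrapers" with unbounded $\square^{d-2}$ and exterior angles at least $\pi/(3(2d-5))-\varepsilon$.
- Using Dirac operators, Gromov proved that exterior angles at least $\alpha$ imply $\square^d\le 2(d-1)\sqrt d/\alpha$. He also notes that $\square^{d-1}$ is controlled by $\square^d$ [2, §1].
- Li, Wang and Yu [4] proved that dihedral angles less than $\pi/2+\delta$ allow infinitely many combinatorial types in every dimension $d\ge3$. Their three-dimensional examples have unbounded $\square^1$. Their examples for $d\ge4$ are products with cubes.

Products are also suggested in [2] as a source of large spread. However, any two facets of a nontrivial product are at distance at most $2$, so products have bounded spread under the definition above. To my knowledge, unbounded spread with dihedral angles less than $\pi/2+\delta$ was known only for $(d,m)=(3,1)$.

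### New results

**Theorem 1.** Let $d\ge3$ and $1\le m\le d$.

**(a)** If $d\ge2m+1$, then for all $\delta>0$ and all $N$ there is a simple $d$-polytope $P$ with all dihedral angles less than $\pi/2+\delta$ and $\square^m(P)\ge N$.

**(b)** If $d\le2m$, then every $d$-polytope $P$ with all dihedral angles at most $\pi/2+2/d^2$ satisfies $\square^m(P)\le C(d)$.

The main theorem of [4] follows from the case $(d,m)=(3,1)$. Part (b) comes from a more general obstruction. An *$\alpha$-code* is a set of unit vectors with pairwise angles at least $\alpha$.

**Theorem 2.** Let $0<\alpha<\pi$ and $1\le m\le d$. Suppose that $\mathbb R^{d-m}$ contains no $\alpha$-code of size $d+1$. Then every $d$-polytope $P$ with all exterior angles at least $\alpha$ satisfies $\square^m(P)\le C(d,\alpha)$.

For $m\ge d-1$ the hypothesis always holds. In that range we obtain a qualitative form of Gromov's bound without Dirac operators.

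Let $\alpha(d,m)$ be the supremum of the $\alpha\ge0$ for which $\square^m$ is unbounded on $d$-polytopes with exterior angles at least $\alpha$. By Theorem 1 and Coxeter's theorem,
$$\alpha(d,m)=\pi/2\quad\Longleftrightarrow\quad d\ge 2m+1 .$$
At the other end of the range we find the order of magnitude.

**Theorem 3.** For every $k\ge2$ there are $c_k,C_k>0$ such that, for all $d>k$,
$$c_k\,d^{-1/(k-1)}\le\alpha(d,d-k)\le C_k\,d^{-1/(k-1)}.$$
For $k=2$ we have $2\pi/(4d+5)\le\alpha(d,d-2)\le2\pi/(d+1)$.

As in [2] and [4], our polytopes are obtained by repeated truncation and are very elongated. The main new ingredient is Lemma 5, which schedules the truncations.

## 2. Proof of Theorem 1(a)

Put $k=d-m$, so that $k\ge m+1$ and $2k\ge d+1$. The *colours* are the $2k$ vectors $\pm e_1,\dots,\pm e_k$.

We will construct a simple polytope with outer normals $(u_v,y_v)\in\mathbb R^k\times\mathbb R^m$. Each $u_v$ will point almost in the direction of a colour, and adjacent facets will have different colours. We first build the simplicial complex of the normal fan together with the vectors $u_v$.

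### 2.1. Coloured complexes

Work over the field $\mathbb K=\mathbb R(\varepsilon_1,\varepsilon_2,\dots)$, ordered so that $0<\varepsilon_1\ll\varepsilon_2\ll\dots\ll1$. Precisely, a Laurent monomial other than $1$ is infinitesimal if its first nonzero exponent is positive, and infinite otherwise. We write $o(1)$ for infinitesimal scalars or vectors, including zero. This order has three standard properties.

- **(K1)** Every nonzero element equals $rM(1+o(1))$, where $r\in\mathbb R\setminus\{0\}$ and $M$ is a Laurent monomial, its *leading monomial*.
- **(K2)** An infinitesimal in $\mathbb R(\varepsilon_1,\dots,\varepsilon_n)$ remains infinitesimal when multiplied by a Laurent monomial in the later variables.
- **(K3)** Any finitely many strict inequalities remain true after a suitable substitution of positive real numbers for the variables.

The basic theory of linear inequalities holds over every ordered field. For a colour $c$, write $\xi\sim c$ if $\xi$ is a positive multiple of $c+o(1)$.

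Vertices are created one at a time. A new vertex $v$ receives a colour $\operatorname{col}(v)$ and a vector $u_v\in\mathbb K^k$. Up to sign, the entries of $u_v$ are the next $k$ unused variables. The largest of them is placed in the coordinate of $\operatorname{col}(v)$, with the sign of that colour. **The other $k-1$ signs may be chosen freely.** Thus $u_v\sim\operatorname{col}(v)$, and any $k$ of the vectors $u_v$ are linearly independent.

Call a vertex set $\sigma$ *spanning* if $0\in\operatorname{conv}\{u_v:v\in\sigma\}$. By general position, a spanning set has at least $k+1$ elements and its vectors positively span the whole space. Whether a set is spanning depends only on the signs of the $k\times k$ determinants.

Let $\Sigma$ be a finite $(d-1)$-dimensional simplicial complex on such vertices, in which adjacent vertices have different colours. A *move* is a stellar subdivision at a spanning face $\sigma$, whose new vertex $w$ has a colour not occurring in the closed star of $\sigma$. Moves keep the colouring proper.

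A vertex set is *cleared* if it is contained in no spanning face. Every face created by a move has the form $\tau\cup\{w\}$, where $\tau\cup\sigma$ was a spanning face before the move. Therefore:

> $(*)$ Cleared sets stay cleared, and a new vertex is never joined to a cleared vertex.

### 2.2. Clearing

For a vertex set $O$, put
$$O^+=\{\xi\in\mathbb K^k:\langle\xi,u_v\rangle\ge0\text{ for all }v\in O\}.$$
Let $\mathcal D(O)$ be the set of colours $c$ such that $\xi\sim c$ for some $\xi\in O^+$. If $O\subseteq O'$, then $\mathcal D(O')\subseteq\mathcal D(O)$.

**Lemma 4.** If $O$ is nonempty and not spanning, then some colour $c\in\mathcal D(O)$ has $-c\notin\mathcal D(O)$. A vector $\xi\in O^+$ with $\xi\sim c$ can be chosen to involve only the variables used by $O$.

*Proof.* We make all choices in the subfield generated by these variables.

Let $G$ be the Gram matrix of the $u_v$, $v\in O$. There is no nonzero $z\ge0$ with $Gz\le0$, since this would give $|\sum z_vu_v|^2\le0$ and make $O$ spanning. By Ville's theorem of the alternative, there is $x\ge0$ with $Gx>0$. Hence there is a nonzero vector
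$$\zeta\in O^+\cap\operatorname{cone}\{u_v:v\in O\}.\tag{1}$$
Normalize so that $\|\zeta\|_\infty=1$, and choose a colour $c$ with $\langle\zeta,c\rangle=1$. Every $\xi\in O^+$ satisfies $\langle\xi,\zeta\rangle\ge0$. Thus $-c\notin\mathcal D(O)$.

Intersect $O^+$ with a closed orthant containing $\zeta$. Write $\zeta$ as a sum of at most $k$ vectors on extreme rays of this pointed cone. The summands lie in one orthant, so each has sup norm at most $1$. One of them, $\xi$, satisfies $\langle\xi,c\rangle\ge1/k$.

Let $J$ be the support of $\xi$. By extremality, $\xi|_J$ spans the kernel of a $(|J|-1)\times|J|$ submatrix of $(u_{v,j})$. Its entries are therefore proportional to the signed maximal minors of this submatrix. Each monomial of the minor omitting column $j$ contains a variable from every other column of $J$, and none from column $j$. So these minors have distinct leading monomials.

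By (K1), one entry of $\xi$ is infinitely larger than all the others. Since $\|\xi\|_\infty\le1$ and $\langle\xi,c\rangle\ge1/k$, it follows that $\xi\sim c$. ∎

Let $\Gamma$ be a set of colours containing no opposite pair. A vertex $w$ *obeys* $\Gamma$ if
$$\langle u_w,c\rangle>0\quad\text{for all }c\in\Gamma\text{ with }\operatorname{col}(w)\ne-c.$$
Using the free signs, we can make a new vertex of any colour obey $\Gamma$.

**Lemma 5.** Let $O$ be a nonempty vertex set of $\Sigma$. Let $\Gamma$ contain no opposite pair, and suppose that $-c\notin\mathcal D(O)$ for every $c\in\Gamma$. Then $O$ can be cleared by finitely many moves at faces containing $O$, with all new vertices obeying $\Gamma$.

*Proof.* We use downward induction on $|O|$, simultaneously for all $\Sigma$ and $\Gamma$. There is nothing to do if $O$ is already cleared, in particular if $|O|>d$. So assume that $O$ is a face.

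The hypothesis on $\Gamma$ passes to supersets of $O$. Note also that moves at faces containing a vertex $v$ never create a vertex of colour $\operatorname{col}(v)$.

*Case 1: $O$ is spanning.* Since $|O|\le d<2k$, some colour $a$ does not occur in $O$. For each existing vertex $v$ of colour $a$, clear $O\cup\{v\}$ by induction. This creates no vertex of colour $a$.

Each set $O\cup\{v\}$ is now both spanning and cleared, so it is not a face. Thus $a$ does not occur in the star of $O$. The set $O$ is still a face, because only strictly larger faces were subdivided. Make a move at $O$ with a vertex of colour $a$ obeying $\Gamma$. This clears $O$.

*Case 2: $O$ is not spanning.* Take $c$ and $\xi=c+o(1)$ from Lemma 4, and put $\Gamma'=\Gamma\cup\{c\}$. Since $c\in\mathcal D(O)$, we have $-c\notin\Gamma$. Since also $-c\notin\mathcal D(O)$, the set $\Gamma'$ satisfies the hypothesis for $O$ and all its supersets.

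Apply the induction hypothesis with $\Gamma'$ in two stages.

1. Clear $O\cup\{v\}$ for every vertex $v\notin O$ that exists at the start.
2. Clear $O\cup\{v\}$ for every vertex $v$ of colour $-c$ created in stage 1.

Stage 2 creates no vertex of colour $-c$.

Suppose that a spanning face $\sigma\supseteq O$ remains. Every $w\in\sigma\setminus O$ was created during these stages and has colour different from $-c$. Thus $\langle c,u_w\rangle>0$. The variables of $w$ are later than those of $\xi$, so (K2) gives
$$\langle\xi,u_w\rangle=\langle c,u_w\rangle(1+o(1))>0.$$
Hence the nonzero functional $\xi$ is nonnegative on all vectors of $\sigma$. This is impossible for a spanning set. ∎

Case 1 is a colour-elimination argument of the kind used for balanced subdivisions; compare [3].

### 2.3. The polytope

Fix an integer $N\ge1$ and put $\mu=1/(mN)$. Barycentrically subdivide the boundary of the cross-polytope in $\mathbb R^m$ at least once, and let $L$ be the fan over the result. Subdivide often enough that unit vectors in a common cone of $L$ are at distance less than $\mu$.

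Stellar subdivisions of normal fans correspond to truncations. So $L$ is the normal fan of a simple polytope
$$Q=\{y:\langle a_q,y\rangle\le h_q\text{ for all vertices }q\text{ of }L\}.$$
As a barycentric subdivision, $L$ has a proper colouring with $m$ colours. Use $-e_2,\dots,-e_{m+1}$, and assign vectors $u_q$ as in §2.1.

Create vertices $s_1,\dots,s_k$ of colours $e_1,\dots,e_k$. Then create $s_0$ of colour $-e_1$, with all entries negative. By (K2), $-u_{s_0}$ has positive coordinates in the basis $u_{s_1},\dots,u_{s_k}$. Thus $\Delta=\{s_0,\dots,s_k\}$ is spanning.

Start with the properly coloured join $\Sigma_0=\partial\Delta*L$ and perform $N$ *rounds*. In each round, use Lemma 5 with $\Gamma=\varnothing$ to clear, one by one, all vertices present at the start of that round. Call the final complex $\Sigma$. Call a vertex *active* if it lies in a spanning face of $\Sigma$.

Regard the vertices of $\Sigma_0$ as born in round $0$. By $(*)$, the birth rounds of adjacent vertices differ by at most one. Active vertices are born in round $N$. Therefore
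$$\text{every active vertex is at distance at least }N\text{ from }\Delta.\tag{2}$$

Only finitely many variables have been used. By (K3), replace them by real numbers so that all determinant signs are preserved and every $u_v$ makes an angle less than $\delta/4$ with its colour.

We now realize $\Sigma$ as a normal fan. For large $t$, the inequalities
$$\langle u_s,x\rangle\le1\quad(s\in\Delta),\qquad t^{-1}\langle u_q,x\rangle+\langle a_q,y\rangle\le h_q\quad(q\text{ a vertex of }L)$$
define a small perturbation of the product of a $k$-simplex and $Q$. This polytope is simple. Its normal fan realizes $\Sigma_0$, with generators $(u_v,y_v)$, where $y_s=0$ and $y_q=ta_q$.

Consider a move at $\sigma$ with new vertex $w$. The vectors of $\sigma$ positively span $\mathbb R^k$, so we can write $u_w=\sum_{v\in\sigma}t_vu_v$ with all $t_v>0$. Put $y_w=\sum_{v\in\sigma}t_vy_v$. Then $(u_w,y_w)$ lies in the relative interior of the cone $\sigma$. A sufficiently shallow truncation with this normal realizes the move.

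After all the moves, we have a simple polytope $P$ whose normal fan realizes $\Sigma$. Write $F_v$ for the facet with normal $(u_v,y_v)$.

### 2.4. Its spread

Every cone of $\Sigma$ lies in a cone of $\Sigma_0$. Hence the vectors $y_v$ belonging to any face lie in one cone of $L$.

Every spanning face, at every stage, contains a vertex outside $\Delta$, because $\Delta$ is not a face and has only $k+1$ elements. The cones of $L$ are pointed, so induction gives $y_v\ne0$ for $v\notin\Delta$. Put $b_v=y_v/|y_v|$. Adjacent vertices $v,w\notin\Delta$ satisfy $|b_v-b_w|<\mu$.

Define
$$A_i^\pm=\bigcup\{F_v:\ v\text{ is active and }\pm b_{v,i}\ge1/m\}.$$
The facet of every active vertex belongs to one of these sets.

A path from $A_i^+$ to $A_i^-$ that meets $\Delta$ has length at least $2N$, by (2). A path that avoids $\Delta$ has length at least $2/(m\mu)=2N$. In particular, $A_i^+$ and $A_i^-$ are disjoint.

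For $a\in S^{m-1}$, let $\sigma(a)$ be the smallest cone of $\Sigma$ containing $(0,a)$. Its vectors $u_v$ have a positive dependence, so all its vertices are active. They satisfy $|b_v-a|<\mu$. Taking $a=\pm e_i$ shows that every $A_i^\pm$ is nonempty. (For $m=1$, we have $b_v=a$.)

Using Euclidean distance $d_E$, set
$$\Phi_i(x)=\frac{d_E(x,A_i^-)-d_E(x,A_i^+)}{d_E(x,A_i^-)+d_E(x,A_i^+)}.$$
Conditions 1 and 2 in the definition of spread hold.

The barycentric subdivisions of $\Sigma$ and $\partial P$ are naturally isomorphic. This gives a homeomorphism $\psi:S^{d-1}\to\partial P$ that sends the points of each cone $\sigma$ into $\bigcup_{v\in\sigma}F_v$. Thus $a\mapsto\psi(0,a)$ maps $S^{m-1}$ into $A$.

For each $a$, choose $v\in\sigma(a)$ with $\psi(0,a)\in F_v$. Choose $i$ and a sign with $\pm b_{v,i}\ge1/m$. Then
$$\Phi_i(\psi(0,a))=\pm1\qquad\text{and}\qquad\pm a_i>1/m-\mu\ge0.$$
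So the segment from $a$ to $\Phi(\psi(0,a))$ avoids the origin. It follows that $\tilde H_{m-1}(A)\to\tilde H_{m-1}(\partial I^m)$ is nonzero. Since $P$ and $I^m$ are contractible, this is condition 3. Hence $\square^m(P)\ge N$.

Finally, apply the map $(x,y)\mapsto(x,y/\eta)$. It preserves the spread and changes the normals to $(u_v,\eta y_v)$. For small $\eta>0$, every normal makes an angle less than $\delta/2$ with $(\operatorname{col}(v),0)$. Distinct colours make an angle of at least $\pi/2$, so all dihedral angles are less than $\pi/2+\delta$. This proves Theorem 1(a). ∎

## 3. The obstruction

Let $P$ have facets $F_v$, unit outer normals $n_v$, and all exterior angles at least $\alpha$. Put $\beta=1-\cos\alpha$. Write
$$\ell_v(x)=h_v-\langle n_v,x\rangle,\qquad \rho(x)=\min_v\ell_v(x),\qquad S(x)=\{v:\ell_v(x)=\rho(x)\},$$
where $P=\{\rho\ge0\}$. For $x\in\operatorname{int}P$, the set $S(x)$ lists the facets touching the largest inscribed ball centred at $x$.

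### 3.1. Inscribed balls

**Lemma 6.** If $x\in\operatorname{int}P$ and $u,v\in S(x)$ are distinct, then
$$\beta\operatorname{dist}(u,v)\le1-\langle n_u,n_v\rangle.$$
In particular, $\operatorname{dist}(u,v)\le2/\beta$, and the normals indexed by $S(x)$ form an $\alpha$-code.

*Proof.* There are finitely many such pairs, so we may induct on $1-\langle n_u,n_v\rangle$. Put $q=n_u+n_v$.

Suppose there are an interior point $x'$ and a third facet $w$ with
$$u,v,w\in S(x')\qquad\text{and}\qquad\langle n_w,q\rangle\ge\langle n_u,q\rangle.$$
Then
$$(1-\langle n_u,n_w\rangle)+(1-\langle n_w,n_v\rangle)\le1-\langle n_u,n_v\rangle.$$
Both summands are positive. Induction and the triangle inequality give the claim.

Now suppose there are no such $x'$ and $w$. Then $q\ne0$. Otherwise, moving $x$ orthogonally to $n_u$ until a third facet enters $S$ would produce them.

Start at any interior point with $u,v\in S$ and move in direction $q$. The functions $\ell_u$ and $\ell_v$ decrease at the same positive rate. By our assumption, every other member of $S$ leaves immediately, and no facet enters $S$ before we reach the boundary. So we reach a point of $F_u\cap F_v$.

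In particular, the interior points with $S=\{u,v\}$ form a nonempty relatively open subset of the hyperplane $\{\ell_u=\ell_v\}$. Projecting this subset along $q$ gives a $(d-2)$-dimensional subset of $F_u\cap F_v$. The two facets therefore share a ridge, and the claim is the angle hypothesis. ∎

We will use the following observation twice. Suppose that a point moves with constant velocity $q$ and that $u$ leaves $S$. At the last moment when $u\in S$, some $w\in S$ satisfies
$$\langle n_w-n_u,q\rangle>0.\tag{3}$$

**Lemma 7.** For every $C\ge1$ there is $D=D(d,\alpha,C)$ with the following property. If $x,y\in\operatorname{int}P$ and $|x-y|\le C\rho(y)$, then $\operatorname{dist}(u,v)\le D$ for all $u\in S(x)$ and $v\in S(y)$.

*Proof.* Scale so that $\rho(y)=1$. Let $B$ be the closed ball of radius $1/2$ about $y$, and put $b=x-y$.

Start at $x$ with current facet $u$. During the time interval $[0,1]$, move with velocity $n_u/2-b$. Whenever the current facet $u$ is about to leave $S$, replace it by a facet $w$ satisfying (3).

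At time $t$ the moving point lies in $(1-t)x+tB\subset\operatorname{int}P$. By Lemma 6, every replacement satisfies
$$\langle n_w,b\rangle<\langle n_u,b\rangle-\beta/2.$$
There are thus at most $4C/\beta$ replacements, so the process reaches time $1$. It ends at a facet in $V=\bigcup_{z\in B}S(z)$. Each replacement covers distance at most $2/\beta$ in the facet graph.

We next bound $|V|$. Let $z\in B$ and $u\in S(z)$. Let $q=n_u/4+r$ with $|r|<\beta/8$. Since $\beta\le2$, the segment $[z,z+q]$ lies in the open unit ball about $y$. If $w\ne u$ belongs to $S$ together with $u$ at a point of this segment, Lemma 6 gives
$$\langle n_w-n_u,q\rangle\le-\beta/4+2|r|<0.$$
By (3), $u$ stays in $S$, and the strict inequality gives $S(z+q)=\{u\}$.

So each $u\in V$ is the unique nearest facet on a ball of radius $\beta/8$ inside the unit ball about $y$. These balls are disjoint, which gives $|V|\le(8/\beta)^d$.

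The closed sets $\{z\in B:u\in S(z)\}$, $u\in V$, cover the connected set $B$. By Lemma 6, any two members of $V$ are therefore at distance at most $2|V|/\beta$. We may take
$$D=\frac2\beta\Big(\frac{4C}{\beta}+\Big(\frac8\beta\Big)^d\Big).\qquad∎$$

### 3.2. A uniform perturbation lemma

**Lemma 8.** Suppose that $\mathbb R^{d-m}$ has no $\alpha$-code of size $d+1$. Then there is $\theta=\theta(d,m,\alpha)\in(0,1]$ with the following property.

Let $T$ be a finite pure $d$-dimensional geometric simplicial complex in $\mathbb R^d$, in which the vertices of each simplex form an $\alpha$-code. Let $\lambda:|T|\to[-2,2]^m$ be affine on each simplex. Then there is a continuous $g:|T|\to\mathbb R^m$ with $|g-\lambda|\le1$ and
$$g(p)\ne0\quad\text{whenever }|p|<\theta.$$

*Proof.* Write $p_v$ for barycentric coordinates. On each simplex, Lipschitz constants refer to the $\ell^1$ metric in these coordinates.

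For $j=-1,\dots,d$, we construct continuous maps $g_j$ such that:

- $g_j$ is $L_j$-Lipschitz on each simplex;
- $|g_j-\lambda|\le(j+1)/(d+1)$;
- $|g_j(p)|+|p|\ge c_j$ on the $j$-skeleton.

Here $L_j$ and $c_j\in(0,1]$ will depend only on $d,m,\alpha$. Start with $g_{-1}=\lambda$ and $c_{-1}=1$.

Given $g_{j-1}$, put
$$a=\frac{c_{j-1}}{4(L_{j-1}+1)},\qquad\eta=\min\Big\{\frac{c_{j-1}}4,\ \frac{2^{-d-1}}{d+1}\Big\}.$$
Suppose a point $p$ of a $j$-simplex has one of its $j+1$ coordinates at most $a$. Then it is within $2a$ of the boundary of that simplex, so
$$|g_{j-1}(p)|+|p|\ge c_{j-1}/2.\tag{4}$$
For $j=0$ there are no such points.

Consider all pairs $(f,\nu)$ of maps on the standard $j$-simplex with the following properties:

- $f$ takes values in $\mathbb R^m$, is $L_{j-1}$-Lipschitz, and satisfies $|f|\le2\sqrt m+1$;
- $\nu$ is affine and sends the vertices to $j+1$ distinct members of some $\alpha$-code of size $d+1$ in $\mathbb R^d$.

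The code is not required to be affinely independent. By the Arzelà–Ascoli theorem, this family of pairs is compact.

By hypothesis, every such code has rank at least $d-m+1$. Its space of linear dependences therefore has dimension at most $m$. Consequently $\nu^{-1}(0)$ lies in an affine space of dimension at most $m-1$, and its Lipschitz image $f(\nu^{-1}(0))$ has measure zero in $\mathbb R^m$. Thus
$$\max_{|z|\le\eta}\ \min_p\big(|f(p)+z|+|\nu(p)|\big)>0.$$
The left side is continuous in $(f,\nu)$. By compactness, it is at least some $c'>0$ on the whole family.

For every $j$-simplex $\sigma$ of $T$, we can therefore choose $z_\sigma$ with $|z_\sigma|\le\eta$ and
$$|g_{j-1}(p)+z_\sigma|+|p|\ge c'\qquad(p\in\sigma).$$
Set
$$g_j=g_{j-1}+\sum_{\dim\sigma=j}\varphi_\sigma z_\sigma,\qquad\varphi_\sigma(p)=\min\Big\{1,\ \min_{v\in\sigma}\frac{p_v}{a}\Big\}.$$
On any simplex, at most $2^{d+1}$ summands are nonzero. This gives the first two required properties.

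On a $j$-simplex $\sigma$, only $\varphi_\sigma$ is nonzero. Where it equals $1$, use the choice of $z_\sigma$. Elsewhere use (4). The third property follows with $c_j=\min\{c',c_{j-1}/4\}$.

Take $g=g_d$ and $\theta=c_d$. ∎

### 3.3. Proof of Theorem 2

The sets
$$K(y)=\operatorname{conv}\{n_v:v\in S(y)\},\qquad y\in\mathbb R^d,$$
are the cells of the regular subdivision of the points $n_v$ with heights $h_v$.

For $y\in\operatorname{int}P$, maximize $\rho$ on the polyhedron $\{y':S(y')\supseteq S(y)\}$. There $\rho$ is affine and has compact superlevel sets, so the maximum is attained at a vertex $y'$. This point lies in $\operatorname{int}P$, and $K(y')$ is a $d$-dimensional cell containing $K(y)$.

Thus the cells $K(y)$ with $y\in\operatorname{int}P$ generate a pure $d$-dimensional complex. Triangulate it without new vertices to obtain $T$. By Lemma 6, Lemma 8 applies to $T$. Take $\theta$ from Lemma 8, and take $D$ from Lemma 7 with $C=1/\theta$.

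Choose a homothety $H:P\to\operatorname{int}P$ so close to the identity that, for every $x\in F_v$, every facet in $S(H(x))$ meets $F_v$. This is possible because $u\in S(H(x))$ implies $\ell_u(x)\le2|H(x)-x|$, whereas $\ell_u$ has a positive minimum on each facet disjoint from $F_u$. Put $\eta=\min_P\rho\circ H>0$.

For $x\in P$, let $y(x)$ maximize
$$y\longmapsto\rho(y)-\theta\sqrt{|y-H(x)|^2+\eta^2}$$
over $\mathbb R^d$. This function is strictly concave and tends to $-\infty$ at infinity. Hence $y(x)$ is unique and depends continuously on $x$.

Comparison with the point $H(x)$ shows that the maximum is nonnegative. Therefore
$$\rho(y(x))>\theta\,|y(x)-H(x)|.$$
In particular $y(x)$ is interior. Lemma 7 now gives
$$\operatorname{dist}(v,w)\le D+1\qquad\text{whenever }x\in F_v\text{ and }w\in S(y(x)).\tag{5}$$

The superdifferential of $\rho$ at $y$ is $-K(y)$. The optimality condition therefore says that
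$$q(x):=\theta\,\frac{H(x)-y(x)}{\sqrt{|y(x)-H(x)|^2+\eta^2}}\ \in\ K(y(x)).$$
So $q:P\to|T|$ is continuous and $|q|<\theta$.

Suppose that $\Phi$ witnesses $\square^m(P)>2D+2$. Put $\lambda_i(n_v)=\pm2$ if $v$ is within distance $D+1$ of a facet in $A_i^\pm$, and $\lambda_i(n_v)=0$ otherwise. The two signs never conflict. Extend $\lambda$ affinely over the simplices of $T$, and take $g$ from Lemma 8.

The map $g\circ q:P\to\mathbb R^m$ has no zero. By (5), $\lambda_i\circ q=\pm2$ on $A_i^\pm$, so the $i$-th coordinate of $g\circ q$ has the same sign as $\Phi_i$ there. Hence $\Phi$ and $g\circ q$ are linearly homotopic as maps
$$(P,A)\longrightarrow(\mathbb R^m,\mathbb R^m\setminus\{0\}).$$
The map $g\circ q$ induces zero on relative homology, because it avoids the origin. This contradicts condition 3. Hence $\square^m(P)\le2D+2$. ∎

### 3.4. Proof of Theorem 1(b)

We use a standard quantitative form of Rankin's bound [5]. Put $\varepsilon=2/d^2$ and $\alpha=\pi/2-\varepsilon$.

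Suppose that $\mathbb R^k$, where $k=d-m\le d/2$, contains an $\alpha$-code of size $n=d+1$. Its Gram matrix $(t_{ij})$ has $-1\le t_{ij}\le\varepsilon$ off the diagonal. The matrix is positive semidefinite, with trace $n$ and rank at most $k$. Hence $\sum t_{ij}\ge0$ and $\sum t_{ij}^2\ge n^2/k$. It follows that
$$n^2\Big(\frac2d-\varepsilon\Big)\le\sum_{i,j}(t_{ij}+1)(t_{ij}-\varepsilon)\le2n(1-\varepsilon).$$
This rearranges to $2/d\le(d-1)\varepsilon$, which is false. So no such code exists, and Theorem 2 applies. ∎

## 4. Proof of Theorem 3

By comparing volumes of caps, an $\alpha$-code in $\mathbb R^k$ has $O_k(\alpha^{1-k})$ points. For $k=2$ it has at most $2\pi/\alpha$ points. Theorem 2 gives both upper bounds.

For the lower bound, put $m=d-k$ and $r=(k+1)^{-1/2}$. If $c_k$ is small enough and $\alpha=c_kd^{-1/(k-1)}$, there is an $\alpha$-code $\mathcal C\subset S^{k-1}$ such that:

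- any $k$ of its members are linearly independent;
- every open Euclidean ball of radius $r$ centred on the sphere contains at least $d+1$ of its members.

Indeed, take a maximal $2\alpha$-code. The caps of angular radius $2\alpha$ about its points cover the sphere. For small $c_k$, a volume comparison shows that every ball of radius $r/2$ centred on the sphere contains at least $d+1$ of these points. Now perturb the code slightly into general position.

Repeat §2 over $\mathbb R$, with $\mathcal C$ as the set of colours and with $u_v=\operatorname{col}(v)$. The vectors of any face are distinct, and hence in general position. We need a replacement for Lemma 5.

Let $\Gamma$ now be a finite set of unit vectors in $\operatorname{cone}\{u_v:v\in O\}$ with pairwise nonnegative inner products. Say that a colour *obeys* $\Gamma$ if it has positive inner product with every member of $\Gamma$.

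At least $d+1$ colours obey $\Gamma$. To see this for nonempty $\Gamma$, let $z$ be the point of $\operatorname{conv}\Gamma$ nearest the origin. It is a convex combination of at most $k+1$ members, so $|z|\ge r$. Also $\langle z/|z|,\xi\rangle\ge|z|$ for all $\xi\in\Gamma$. Thus every colour at distance less than $r$ from $z/|z|$ obeys $\Gamma$.

We claim that $O$ can be cleared by moves at faces containing $O$, using only colours that obey $\Gamma$. Again use downward induction on $|O|$, and assume that $O$ is a face.

- If $O$ is spanning, follow Case 1 of Lemma 5, choosing $a$ among the colours that obey $\Gamma$.
- Otherwise, add to $\Gamma$ a unit vector $\zeta$ satisfying (1). The inner products remain nonnegative. By induction, clear $O\cup\{v\}$ for every existing $v\notin O$, using the enlarged set. The functional $\zeta$ is nonnegative on $O$ and on all new vertices, so no spanning face contains $O$.

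This proves the claim.

Every open hemisphere contains a colour, so $0\in\operatorname{conv}\mathcal C$. By Carathéodory's theorem, some $k+1$ colours form a spanning set. Use these for $\Delta$, and use $m$ other colours for $L$.

The rounds, the realization and the spread estimate of §§2.3–2.4 now apply unchanged. They give simple polytopes with arbitrarily large $\square^m$ and exterior angles at least any prescribed $\alpha'<\alpha$. Hence $\alpha(d,d-k)\ge c_kd^{-1/(k-1)}$.

For $k=2$, take $\mathcal C$ to be the vertex set of a regular $(4d+5)$-gon, which has no antipodal pair. Every admissible $\Gamma$ lies in an arc of length $\pi/2$. The directions obeying $\Gamma$ therefore include an open arc of length $\pi/2$, and this arc contains at least $d+1$ colours. The same proof gives $\alpha(d,d-2)\ge2\pi/(4d+5)$. ∎

## References

[1] H. S. M. Coxeter, *Discrete groups generated by reflections*, Ann. of Math. 35 (1934), 588–621.

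[2] M. Gromov, *Convex polytopes, dihedral angles, mean curvature and scalar curvature*, arXiv:2207.13346.

[3] I. Izmestiev, S. Klee and I. Novik, *Simplicial moves on balanced complexes*, arXiv:1512.04384.

[4] Z. Li, J. Wang and J. Yu, *Infinitely many convex polytopes with dihedral angles bounded above by $\pi/2+\delta$*, arXiv:2611.09021.

[5] R. A. Rankin, *The closest packing of spherical caps in $n$ dimensions*, Proc. Glasgow Math. Assoc. 2 (1955), 139–144.
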